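\documentclass[a4paper]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[left=3.5cm, right=3.5cm, top=3.5cm, bottom=3.5cm]{geometry}

\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\id}{id}
\newcommand{\ZZ}{\mathbb{Z}}
\def\lto{\longrightarrow}
\def\lmto{\longmapsto}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\Ai{$A_\infty$}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}


\begin{document}

\title{Tensor factorizations of modular group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every tensor factorization of the group algebra of a finite $p$-group, over a field of characteristic $p$, comes up to isomorphism from a direct decomposition of the group. This answers a question of Carlson and Kov\'acs. It follows that these algebras factor uniquely into tensor indecomposables, and that the modular isomorphism problem reduces to directly indecomposable groups. We also prove the analogous statement for the cochain algebra of the group and the tensor product of \Ai-algebras. The proof uses a product of bounding cochains to bring the factorization into a form in which commuting subalgebras produce commuting subgroups.
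\end{abstract}

\section{Introduction}

This paper is about the ways in which a modular group algebra can be written as a tensor product. Let $G$ be a finite $p$-group and $k$ a field of characteristic $p$. A decomposition $G=G_1\times G_2$ gives an isomorphism $kG\cong kG_1\otimes kG_2$, and one would like to know whether there are other factorizations. In characteristic zero there are: the complex group algebra of the cyclic group of order four is $\mathbb{C}^2\otimes\mathbb{C}^2$.

The modular case was studied by Carlson and Kov\'acs \cite{CK}. They showed that for abelian $G$ the two factors are always isomorphic to the group algebras of complementary direct factors, and they raised the problem for general $G$. In particular they asked whether $kG$ is tensor indecomposable whenever $G$ is directly indecomposable. The strongest result we know of is due to Garc\'ia-Lucas, del R\'io and Sakurai \cite{GRS}. They treated $k=\mathbb{F}_p$ when one of the factors is commutative, and obtained indecomposability for groups with at most three generators or with cyclic derived subgroup. To our knowledge the case of two noncommutative factors has remained open. The difficulty is that the factors need not have any visible relation to $G$, and that $kG$ does not in general determine $G$, see \cite{GMR}.

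Our approach has parallels with Amorim's work \cite{Am} on tensor products of \Ai-algebras. There one first passes to an equivalent model in which the tensor product is strict, and the equivalence is checked on the linear term. Tensor products are recognized through commuting subalgebras \cite[Theorem 1.2]{Am}, and bounding cochains of the two factors are combined by a product $\boxtimes$ \cite[Theorem 1.3]{Am}. These steps have elementary analogues in our setting. A factorization $kG\cong A\otimes B$ gives two bounding cochains $\alpha$ and $\beta$ of the cochain algebra of $G$, with coefficients in $A$ and $B$. Their product $\alpha\boxtimes\beta$ is a new isomorphism $kG\cong A\otimes B$, under which every element of $G$ is a pure tensor. In this model the conjugation action of $G$ is the tensor product of an action on $A$ and an action on $B$. The main new ingredient is Proposition \ref{span}, which uses this action to turn the commuting subalgebras $A$ and $B$ into commuting subgroups.

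The resulting theorem holds over any local coefficient ring, for example a field of characteristic $p$, $\ZZ/p^n$ or the $p$-adic integers.

\begin{thm}\label{intmain}
Let $G$ be a finite $p$-group and $R$ a commutative local ring with residue field of characteristic $p$. If $A$ and $B$ are $R$-algebras with $RG\cong A\otimes_R B$, then there is a decomposition $G=G_1\times G_2$ such that
$$A\cong RG_1\quad\textrm{and}\quad B\cong RG_2.$$
\end{thm}

Call an $R$-algebra \emph{tensor indecomposable} if it is not isomorphic to $R$ and, in each of its factorizations $A\otimes_RB$, one factor is isomorphic to $R$. Say that a finite group $G$ is \emph{determined over $R$} if $RG\cong RH$ implies $G\cong H$. Our second theorem collects the consequences of the first.

\begin{thm}\label{intprop}
Let $R$ be as above and let $G=P_1\times\ldots\times P_n$, where the $P_i$ are directly indecomposable finite $p$-groups. Then:
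\begin{enumerate}
\item Each $RP_i$ is tensor indecomposable;
\item If $RG\cong A_1\otimes_R\ldots\otimes_R A_m$ with each $A_j$ tensor indecomposable, then $m=n$ and, after reordering, $A_i\cong RP_i$;
\item If $L$ is a finite $p$-group and $A$ is an $R$-algebra with $A\otimes_R RL\cong RG\otimes_R RL$, then $A\cong RG$;
\item $G$ is determined over $R$ if and only if every $P_i$ is.
\end{enumerate}
\end{thm}

The last part reduces the modular isomorphism problem (see the survey \cite{Mar}) to directly indecomposable groups. Reductions of this kind were previously obtained for elementary abelian direct factors by Margolis, Sakurai and Stanojkovski \cite{MSS}, and for abelian direct factors by Garc\'ia-Lucas \cite{Gar}. The first two parts are a unique factorization theorem. For general local algebras over fields of characteristic zero such a theorem was proved by N\"usken \cite{Nus}.

Finally we return to \Ai-algebras. Let $C^*(G)$ be the dg-algebra of normalized cochains of $G$ with values in $k$, and let $\otimes_\infty$ be the tensor product of \cite{Am}.

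\begin{thm}\label{intcochains}
Let $G$ be a finite $p$-group and $k$ a field of characteristic $p$. If $A$ and $B$ are unital, $\ZZ$-graded, uncurved \Ai-algebras over $k$ with $C^*(G)\simeq A\otimes_\infty B$, then there is a decomposition $G=G_1\times G_2$ such that $A\simeq C^*(G_1)$ and $B\simeq C^*(G_2)$.
\end{thm}

The plan is as follows. Section 2 introduces the product of bounding cochains and proves the facts about centres of group algebras that we need. In Section 3 we extract two commuting subgroups from a tensor factorization and show that they generate $G$. In Section 4 we pass from these subgroups to direct factors and prove Theorems \ref{intmain} and \ref{intprop}. Section 5 contains the proof of Theorem \ref{intcochains}.

\vspace{.3cm}

\noindent{\bf Conventions:} Algebras are associative and unital, and homomorphisms preserve the unit. Throughout, $k$ is a field of characteristic $p$, unadorned tensor products are over $k$, and $G$ is a finite $p$-group. We write $Z(-)$ for the centre of a group or an algebra and $G'$ for the derived subgroup. Directly indecomposable groups are nontrivial.

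We use two classical facts without further comment. Every nonzero $kG$-module contains a nonzero invariant vector. The directly indecomposable factors of a finite group are unique up to isomorphism and order (the Krull--Remak--Schmidt theorem).

\section{Local algebras and bounding cochains}

\subsection{The linear term}

By a \emph{local algebra} we mean a finite dimensional $k$-algebra $A=k\oplus I_A$, where $I_A$ is a nilpotent ideal. We denote its augmentation by $\varepsilon_A:A\lto k$ and put
$$U_A=1+I_A,\qquad V_A=I_A/I_A^2.$$
For $u$ in the group $U_A$ let $[u]\in V_A$ be the class of $u-1$, so that $[uv]=[u]+[v]$. A homomorphism $f:A\lto B$ of local algebras maps $I_A$ into $I_B$. The induced map $V_A\lto V_B$ is called the \emph{linear term} of $f$.

If $A$ and $B$ are local then so is $A\otimes B$, and
$$V_{A\otimes B}=V_A\oplus V_B,\qquad [a\otimes b]=[a]+[b].$$
The group algebra $kG$ is local, and in this case we write $I_G$, $U_G$ and $V_G$. The map $1\otimes g\lmto[g]$ is an isomorphism $k\otimes_\ZZ G/G'\cong V_G$. In particular conjugate elements have the same class in $V_G$.

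\begin{lem}\label{linear}
A homomorphism $f:A\lto B$ of local algebras with surjective linear term is surjective.
\end{lem}
\begin{proof}
From $I_B= f(I_A)+I_B^2$ we get $I_B^n\subseteq f(I_A)+I_B^{n+1}$ for all $n\geq1$. Since $I_B$ is nilpotent, $I_B=f(I_A)$.
\end{proof}

\subsection{The product of bounding cochains}

Let $A$ be a local algebra. An element $x\in C^1(G)\otimes I_A$ is a function $G\lto I_A$ vanishing at the identity. It is a \emph{bounding cochain} if $dx+x\cdot x=0$, that is, if
$$x(gh)=x(g)+x(h)+x(g)x(h)\quad\textrm{for all } g,h\in G.$$
Equivalently, $\alpha=1+x$ is a group homomorphism $G\lto U_A$. We identify $x$ with $\alpha$, and also write $\alpha$ for the algebra homomorphism $kG\lto A$ extending it. The set of bounding cochains with coefficients in $A$ is denoted by $MC(G,A)$.

\begin{defn}
The product
$$\boxtimes:MC(G,A)\times MC(G,B)\lto MC(G,A\otimes B)$$
is given by $(\alpha\boxtimes\beta)(g)=\alpha(g)\otimes\beta(g)$. The pair $(\alpha,\beta)$ is \emph{universal} if $\alpha\boxtimes\beta:kG\lto A\otimes B$ is an isomorphism.
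\end{defn}

For $\alpha=1+x$ and $\beta=1+y$ the product is the cochain $x\otimes1+1\otimes y+x\otimes y$. The first two terms are those of the formula in \cite[Section 6]{Am}. The third is needed because here both cochains live on the same group. Universality can be tested on the linear term.

\begin{prop}\label{criterion}
Let $\alpha\in MC(G,A)$ and $\beta\in MC(G,B)$. If the map
$$V_G\lto V_A\oplus V_B,\qquad [g]\lmto[\alpha(g)]+[\beta(g)]$$
is surjective and $|G|=\dim A\cdot\dim B$, then $(\alpha,\beta)$ is universal.
\end{prop}
\begin{proof}
The displayed map is the linear term of $\alpha\boxtimes\beta$. Apply Lemma \ref{linear} and compare dimensions.
\end{proof}

This lets us replace an arbitrary factorization by one in which the group elements are pure tensors.

\begin{cor}\label{rectify}
Let $A$ and $B$ be local algebras and $\varphi:kG\lto A\otimes B$ an isomorphism. Then
$$\alpha=(\id\otimes\varepsilon_B)\circ\varphi,\qquad\beta=(\varepsilon_A\otimes\id)\circ\varphi$$
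form a universal pair.
\end{cor}
\begin{proof}
The linear terms of $\id\otimes\varepsilon_B$ and $\varepsilon_A\otimes\id$ are the two projections of $V_A\oplus V_B$. Hence $\alpha\boxtimes\beta$ has the same linear term as $\varphi$, and Proposition \ref{criterion} applies.
\end{proof}

\subsection{Central units}

Write $Z=Z(G)$. Let $\br:Z(kG)\lto kZ$ be the Brauer homomorphism, which deletes the coefficients of the noncentral elements of $G$. The next two lemmas are well known, and we include their short proofs.

\begin{lem}\label{brauer}
The map $\br$ is an algebra homomorphism, and $u-\br(u)\in I_G^2$ for all $u\in Z(kG)$. In particular, if $u\in U_G$ is central then $\br(u)\in U_Z$, and $[u]=[\br(u)]$ lies in the subspace of $V_G$ spanned by the $[z]$ with $z\in Z$.
\end{lem}
\begin{proof}
Let $u=\sum u_gg$ and $v=\sum v_gg$ be central and let $z\in Z$. The coefficient of $z$ in $uv$ is $\sum_{gh=z}u_gv_h$. The group acts on the pairs $(g,h)$ by conjugation and the summand is constant on orbits. Orbits with more than one element have size divisible by $p$, so only the pairs in $Z\times Z$ contribute. This shows that $\br$ is multiplicative.

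The difference $u-\br(u)$ is a linear combination of sums of noncentral conjugacy classes. The elements of such a class are congruent modulo $I_G^2$ and their number is divisible by $p$, so their sum lies in $I_G^2$.
\end{proof}

\begin{lem}\label{retraction}
There is a group homomorphism $r:U_Z\lto Z$ which is the identity on $Z$.
\end{lem}
\begin{proof}
By projecting to the factors of a cyclic decomposition of $Z$, we may assume $Z$ is cyclic, of order $q$. Then $(1+u)^q=1+u^q=1$ for all $u\in I_Z$, so $U_Z$ is a $\ZZ/q$-module. The submodule $Z\cong\ZZ/q$ is injective, hence a direct summand.
\end{proof}

The last lemma is a version for group algebras of an observation of Adney and Yen \cite{AY} on homomorphisms from a group to its centre.

\begin{lem}\label{nilpotent}
Let $K$ be a finite $p$-group with no nontrivial abelian direct factor, and let $\psi\in MC(K,kK)$ take values in $Z(kK)$. Then the linear term of $\psi$ is a nilpotent endomorphism of $V_K$.
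\end{lem}
\begin{proof}
Write $K/K'=\prod_l D_l$ and $Z(K)=\prod_iC_i$ as products of nontrivial cyclic groups. Choose $d_l\in K$ mapping to a generator of $D_l$, and a generator $c_i$ of $C_i$. The $[d_l]$ form a basis of $V_K$ and the $[c_i]$ form a basis of $V_{Z(K)}$. Define scalars by
$$[\br\psi(d_l)]=\sum_im_{il}[c_i]\ \textrm{ in }V_{Z(K)},\qquad[c_i]=\sum_jn_{ji}[d_j]\ \textrm{ in }V_K.$$
By Lemma \ref{brauer}, $[\psi(d_l)]=\sum_{i,j}n_{ji}m_{il}[d_j]$.

Suppose $m_{il}\neq0$. The image of $\br\psi(d_l)$ in $kC_i=k[t]/(t^{|C_i|})$, where $t=c_i-1$, has the form $w=1+m_{il}t+\ldots$. The homomorphism $\br\circ\psi$ factors through $K/K'$, so for $q=|D_l|$ we have
$$1=w^q=1+m_{il}^qt^q+\ldots.$$
Therefore $|C_i|\leq|D_l|$.

Suppose $n_{ji}\neq0$. Then the composite $C_i\lto K\lto D_j$ is surjective. If it were bijective, the central subgroup $C_i$ would be a retract of $K$, hence an abelian direct factor. Therefore $|D_j|<|C_i|$.

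It follows that $[\psi(d_l)]$ is a combination of basis vectors $[d_j]$ with $|D_j|<|D_l|$, which proves the lemma.
\end{proof}

\section{From commuting subalgebras to commuting subgroups}

In this section we fix a universal pair $(\alpha,\beta)$ and use $\alpha\boxtimes\beta$ to identify $kG$ with $A\otimes B$. Thus
$$g=\alpha(g)\otimes\beta(g)\quad\textrm{for all }g\in G,$$
and as algebra homomorphisms $\alpha=\id\otimes\varepsilon_B$ and $\beta=\varepsilon_A\otimes\id$. In particular $\alpha(G)$ spans $A$ and $\beta(G)$ spans $B$. Consider the normal subgroups
$$N_1=\{g\in G\mid\beta(g)\in Z(B)\},\qquad N_2=\{g\in G\mid\alpha(g)\in Z(A)\}.$$
They commute with each other, but a priori they could be very small. The next proposition shows that they are not. Its proof rests on invariant vectors for a conjugation action, a technique which goes back in this subject to Coleman \cite{Col}.

\begin{prop}\label{span}
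The set $\alpha(N_1)$ spans $A$, and the set $\beta(N_2)$ spans $B$.
\end{prop}

We let $G$ act on $A$ and on $B$ by conjugation through $\alpha$ and $\beta$. It then acts on the dual space $B^*$ by $(g\cdot f)(b)=f(\beta(g)^{-1}b\,\beta(g))$, and diagonally on $A\otimes B^*$.

\begin{lem}\label{invariants}
Every $G$-invariant element of $A\otimes B^*$ lies in $Z(A)\otimes B^*$.
\end{lem}
\begin{proof}
Make $B^*$ a $B$-bimodule by $(b_1fb_2)(b)=f(b_2bb_1)$. Then $A\otimes B^*$ is a bimodule over $A\otimes B=kG$. Since $g=\alpha(g)\otimes\beta(g)$, the diagonal action of $g$ is $w\lmto gwg^{-1}$. An invariant element therefore commutes with all of $kG$, and in particular with $A\otimes1$. Expanding it in a basis of $B^*$, we see that all its coefficients lie in $Z(A)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{span}]
By symmetry it is enough to treat $B$. For $h\in G$ define $c_h\in B^*$ by expanding in the group basis,
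\begin{align}\label{expand}
1\otimes b=\sum_{h\in G}c_h(b)\,h.
\end{align}
Since $g^{-1}(1\otimes b)g=1\otimes\beta(g)^{-1}b\,\beta(g)$, we have
\begin{align}\label{equivariant}
g\cdot c_h=c_{ghg^{-1}}.
\end{align}

\underline{Claim}: If $X\subseteq G$ is a conjugacy class with $\sum_{h\in X}c_h\neq0$, then $X\subseteq N_2$.

By (\ref{equivariant}), the linear map $kX\lto B^*$ sending $h$ to $c_h$ is $G$-equivariant. The invariant vectors of $kX$ are the multiples of $\sum_{h\in X}h$, and this vector has nonzero image. So the kernel contains no nonzero invariant vector and must vanish. In other words the $c_h$, for $h\in X$, are linearly independent. Again by (\ref{equivariant}), the element
$$\sum_{h\in X}\alpha(h)\otimes c_h\in A\otimes B^*$$
is $G$-invariant. Lemma \ref{invariants} and linear independence give $\alpha(h)\in Z(A)$ for every $h\in X$. This proves the claim.

Now suppose that $\beta(N_2)$ does not span $B$. Its annihilator in $B^*$ is then nonzero, and it is $G$-stable because $N_2$ is normal. So it contains an invariant functional $f\neq0$. Applying $f\circ\beta$ to (\ref{expand}) gives $f=\sum_{h}f(\beta(h))\,c_h$. The function $f\circ\beta$ is constant on each conjugacy class $X$, say with value $f_X$, and so
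$$f=\sum_Xf_X\sum_{h\in X}c_h.$$
If $X\subseteq N_2$ then $f_X=0$, by the choice of $f$. Otherwise the inner sum vanishes, by the claim. Hence $f=0$, a contradiction.
\end{proof}

\begin{cor}\label{central}
The subgroups $N_1$ and $N_2$ commute, $N_1\cap N_2=Z(G)$ and $N_1N_2=G$.
\end{cor}
\begin{proof}
If $g\in N_1$ and $h\in N_2$, then $\alpha(h)$ and $\beta(g)$ are central, so $\alpha(g)\otimes\beta(g)$ commutes with $\alpha(h)\otimes\beta(h)$. An element of $G$ is central exactly when its images under $\alpha$ and $\beta$ are, since $\alpha(G)$ and $\beta(G)$ span $A$ and $B$. This gives the first two statements.

Consider the subgroup $M=N_1N_2$, and let $W\subseteq V_G=V_A\oplus V_B$ be the span of the $[g]$ with $g\in M$. As $M$ contains $Z(G)$, Lemma \ref{brauer} shows that $W$ contains the class of every central element of $U_G$. For $g\in N_2$ the unit $\alpha(g)\otimes1$ is central, so
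$$[\beta(g)]=[g]-[\alpha(g)\otimes1]\in W.$$
By Proposition \ref{span} the elements $\beta(g)-1$, for $g\in N_2$, span $I_B$. Hence $V_B\subseteq W$, and in the same way $V_A\subseteq W$. By Lemma \ref{linear} the inclusion $kM\lto kG$ is surjective, that is, $M=G$.
\end{proof}

\section{Direct factors}

\subsection{Splitting the group}

We keep the notation of Section 3. Our aim is the following more precise form of Theorem \ref{intmain} over a field.

\begin{thm}\label{split}
Let $(\alpha,\beta)$ be a universal pair. There is a decomposition $G=G_1\times G_2$ such that the restrictions $\alpha:kG_1\lto A$ and $\beta:kG_2\lto B$ are isomorphisms.
\end{thm}

The proof has two steps. Corollary \ref{central} presents $G$ as a central product, and we first turn this into a direct product. The abelian direct factors may then be on the wrong side, so in the second step we redistribute them.

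\begin{prop}\label{direct}
There is a decomposition $G=L_1\times L_2$ with $L_1\subseteq N_1$ and $L_2\subseteq N_2$.
\end{prop}
\begin{proof}
Let $Z=Z(G)$. By Lemmas \ref{brauer} and \ref{retraction} we have group homomorphisms
\begin{align*}
a&:N_2\lto Z,& a(g)&=r\big(\br(\alpha(g)\otimes1)\big),\\
b&:N_1\lto Z,& b(g)&=r\big(\br(1\otimes\beta(g))\big).
\end{align*}
Both are defined on $Z$. For $z\in Z$ the identity $(\alpha(z)\otimes1)(1\otimes\beta(z))=z$ gives $a(z)b(z)=z$. In additive notation, $b=\id-a$ on $Z$.

By Fitting's lemma $Z=Z_1\times Z_2$, where both factors are preserved by $a$, and $a$ is invertible on $Z_1$ and nilpotent on $Z_2$. Then $b$ preserves both factors and is invertible on $Z_2$. Let $\pi_i:Z\lto Z_i$ be the projections and define
$$\rho_1=(a|_{Z_1})^{-1}\circ\pi_1\circ a:N_2\lto Z_1,\qquad\rho_2=(b|_{Z_2})^{-1}\circ\pi_2\circ b:N_1\lto Z_2.$$
On $Z$ we have $\rho_i=\pi_i$. Put $L_1=\ker\rho_2$ and $L_2=\ker\rho_1$. Then
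$$N_1=L_1Z_2,\qquad N_2=L_2Z_1,\qquad Z_1\subseteq L_1,\qquad Z_2\subseteq L_2.$$
By Corollary \ref{central}, the subgroups $L_1$ and $L_2$ commute and $L_1L_2=N_1N_2=G$. Their intersection lies in $N_1\cap N_2=Z$ and is killed by $\pi_1$ and $\pi_2$, so it is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
Decompose $L_i$ into directly indecomposable groups and let $K_i$ be the product of the nonabelian ones. This gives
$$G=K_1\times K_2\times\langle c_1\rangle\times\ldots\times\langle c_m\rangle,$$
where $K_i\subseteq N_i$, each $c_j\neq1$, and $K=K_1\times K_2$ has no nontrivial abelian direct factor. Accordingly
\begin{align}\label{basis}
V_G=V_{K_1}\oplus V_{K_2}\oplus k[c_1]\oplus\ldots\oplus k[c_m].
\end{align}
Let $e_A$ and $e_B$ be the projections onto the summands of $V_G=V_A\oplus V_B$. Thus $e_A[g]=[\alpha(g)]$ and $e_B[g]=[\beta(g)]$.

For $g\in G$, with components $g_1\in K_1$ and $g_2\in K_2$, put
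$$\nu(g)=\alpha(g_2)\otimes\beta(g_1).$$
This is an element of $MC(G,kG)$, and its values are central because $K_i\subseteq N_i$. Its linear term $T:V_G\lto V_G$ equals $e_B$ on $V_{K_1}$, equals $e_A$ on $V_{K_2}$, and kills each $[c_j]$.

We show that $T$ is nilpotent. Let $q:kG\lto kK$ be induced by the projection $G\lto K$, and let $\pi:V_G\lto V_K\subseteq V_G$ be its linear term. Since $q$ is surjective, $q\circ\nu$ takes values in $Z(kK)$. By Lemma \ref{nilpotent}, $\pi T$ is nilpotent on $V_K$. As $T=T\pi$, we obtain $T^{n+1}=T(\pi T)^n\pi=0$ for large $n$.

Therefore $\id-T$ is invertible. It equals $e_A$ on $V_{K_1}$ and $e_B$ on $V_{K_2}$, and it sends $[c_j]$ to $e_A[c_j]+e_B[c_j]$. For a subset $J\subseteq\{1,\ldots,m\}$, let $T_J$ be the endomorphism of $V_G$ which equals $e_A$ on $V_{K_1}$ and on the $[c_j]$ with $j\in J$, and equals $e_B$ on $V_{K_2}$ and on the remaining $[c_j]$. Computing in a basis adapted to (\ref{basis}), multilinearity of the determinant gives
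$$0\neq\det(\id-T)=\sum_J\det T_J.$$
Choose $J$ with $T_J$ invertible and set
$$G_1=K_1\times\prod_{j\in J}\langle c_j\rangle,\qquad G_2=K_2\times\prod_{j\notin J}\langle c_j\rangle.$$
Define bounding cochains on $G=G_1\times G_2$ by $\alpha'(h_1h_2)=\alpha(h_1)$ and $\beta'(h_1h_2)=\beta(h_2)$, where $h_i\in G_i$. The linear term of $\alpha'\boxtimes\beta'$ is $T_J$, so this pair is universal by Proposition \ref{criterion}. But $\alpha'\boxtimes\beta'$ is the map
$$\alpha|_{kG_1}\otimes\beta|_{kG_2}:kG_1\otimes kG_2\lto A\otimes B.$$
A tensor product of linear maps between nonzero vector spaces is bijective only if both maps are bijective. This completes the proof.
\end{proof}

\begin{rmk}
The factors themselves need not be spanned by subgroups. Take $G=\langle g\rangle\times\langle h\rangle$ elementary abelian of order $p^2$ and $\lambda\in k\setminus\mathbb{F}_p$. Then $kG$ is the tensor product of the subalgebras generated by $(g-1)+\lambda(h-1)$ and by $h-1$. Looking in $V_G$, one sees that the first contains no nontrivial element of $G$.
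\end{rmk}

\subsection{Proofs of the factorization theorems}

\begin{proof}[Proof of Theorem \ref{intmain}]
Let $\varphi:RG\lto A\otimes_RB$ be an isomorphism and $\varepsilon:RG\lto R$ the augmentation. Define algebra homomorphisms $\varepsilon_A:A\lto R$ and $\varepsilon_B:B\lto R$ by
$$\varepsilon_A(a)=\varepsilon\varphi^{-1}(a\otimes1),\qquad\varepsilon_B(b)=\varepsilon\varphi^{-1}(1\otimes b).$$
Put $\alpha=(\id\otimes\varepsilon_B)\circ\varphi:RG\lto A$ and $\beta=(\varepsilon_A\otimes\id)\circ\varphi:RG\lto B$. The map $a\lmto\varphi^{-1}(a\otimes1)$ is a section of $\alpha$, so $A$ is a direct summand of the $R$-module $RG$. Since $R$ is local, $A$ is free of finite rank. The same holds for $B$.

Let $k$ be the residue field of $R$. The algebras $A\otimes_Rk$ and $B\otimes_Rk$ embed in $kG$ compatibly with the augmentations, so they are local algebras. By Corollary \ref{rectify} the reductions of $\alpha$ and $\beta$ form a universal pair. Theorem \ref{split} gives a decomposition $G=G_1\times G_2$ for which $\alpha:RG_1\lto A$ and $\beta:RG_2\lto B$ become isomorphisms over $k$. These are maps between free modules of finite rank over a local ring, so they are isomorphisms.
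\end{proof}

\begin{proof}[Proof of Theorem \ref{intprop}]
Part 1 is immediate from Theorem \ref{intmain}.

For part 2, repeated use of Theorem \ref{intmain} gives $G=H_1\times\ldots\times H_m$ with $RH_j\cong A_j$. Since $A_j$ is tensor indecomposable, $H_j$ is directly indecomposable. Hence $m=n$ and, after reordering, $H_i\cong P_i$.

In part 3, Theorem \ref{intmain} applied to $G\times L$ shows that $A\cong RH$ for some $p$-group $H$. By parts 1 and 2, the group algebras of the indecomposable factors of $H\times L$ and of $G\times L$ agree up to isomorphism and order. Removing those that come from $L$, we find that the same is true for $H$ and $G$. So $RH\cong RG$.

For part 4, suppose that every $P_i$ is determined over $R$ and that $RH\cong RG$. Then $|H|=|G|$, so $H$ is a $p$-group. By parts 1 and 2, $H=Q_1\times\ldots\times Q_n$ with $RQ_i\cong RP_i$, and therefore $H\cong G$. Conversely, suppose that $RQ\cong RP_i$ for a group $Q\not\cong P_i$. Replacing the factor $P_i$ of $G$ by $Q$ changes the isomorphism class of the group but not that of its group algebra.
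\end{proof}

\section{Tensor factorizations of the cochain algebra}

In this section \Ai-algebras are unital, $\ZZ$-graded and uncurved, and $\simeq$ denotes unital quasi-isomorphism. Recall from \cite[Section 3]{Am} that $A\otimes_\infty B$ is the tensor product of dg-algebras $End_A\simeq A$ and $End_B\simeq B$, and that the tensor product of dg-algebras respects quasi-isomorphisms in each variable. Consequently $A\otimes_\infty B\simeq E\otimes F$ for any dg-algebras $E\simeq A$ and $F\simeq B$.

Call a graded algebra or \Ai-algebra $E$ \emph{connected} if $E^i=0$ for $i<0$ and $E^0=k$. It is then augmented, with augmentation ideal $E^{>0}$, and its reduced bar construction $\mathsf{B}E$ is a conilpotent dg-coalgebra concentrated in degrees $\geq0$. We write $\Omega$ for the cobar construction. We need the following standard facts, for which see \cite[Chapters 1 and 3]{Lef} and \cite{HMS}.
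\begin{itemize}
\item[{\bf(a)}] For an augmented \Ai-algebra $E$ we have $E\simeq\Omega\mathsf{B}E$. For a conilpotent dg-coalgebra $D$ the map $D\lto\mathsf{B}\Omega D$ is a quasi-isomorphism.
\item[{\bf(b)}] A quasi-isomorphism of augmented \Ai-algebras induces a quasi-isomorphism of their bar constructions.
\item[{\bf(c)}] For augmented dg-algebras $E$ and $F$, the shuffle map $\mathsf{B}E\otimes\mathsf{B}F\lto\mathsf{B}(E\otimes F)$ is a quasi-isomorphism of dg-coalgebras.
\end{itemize}

An \Ai-algebra with connected cohomology is quasi-isomorphic to a connected dg-algebra, namely $\Omega\mathsf{B}$ of a unital minimal model. A unital \Ai-homomorphism between connected algebras preserves the augmentations, for degree reasons. Finally, $C^*(G)=\Omega(k^G)$, where $k^G$ is the coalgebra dual to $kG$. This coalgebra is conilpotent because $I_G$ is nilpotent.

\begin{lem}\label{koszul}
Let $E$ be a connected dg-algebra. Then $E\simeq C^*(G)$ if and only if $H^*(\mathsf{B}E)\cong k^G$ as graded coalgebras, with $k^G$ in degree zero.
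\end{lem}
\begin{proof}
If $E\simeq C^*(G)$, then $H^*(\mathsf{B}E)\cong H^*(\mathsf{B}\Omega k^G)\cong k^G$ by (a) and (b).

Conversely, since $\mathsf{B}E$ lies in degrees $\geq0$, its cocycles of degree zero form a subcoalgebra. The hypothesis identifies this subcoalgebra with $k^G$ and says that the inclusion is a quasi-isomorphism. The inclusion respects coaugmentations, because $k^G$ has only one group-like element. The generators of both cobar constructions have degree $\geq1$, so the filtration by tensor length is finite in each degree. Hence $\Omega k^G\lto\Omega\mathsf{B}E$ is a quasi-isomorphism, and (a) gives $C^*(G)\simeq E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intcochains}]
We have $H^*(A)\otimes H^*(B)\cong H^*(G;k)$, and each factor contains a nonzero unit in degree zero. So $H^*(A)$ and $H^*(B)$ are connected, and we can choose connected dg-algebras $E\simeq A$ and $F\simeq B$. Then $E\otimes F\simeq C^*(G)$. By (c) and Lemma \ref{koszul},
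$$H^*(\mathsf{B}E)\otimes H^*(\mathsf{B}F)\cong k^G$$
as graded coalgebras. Both factors are nonzero in degree zero, so both are finite dimensional and concentrated in that degree. Dualizing, we get an isomorphism of algebras
$$kG\cong H^0(\mathsf{B}E)^*\otimes H^0(\mathsf{B}F)^*.$$
Theorem \ref{intmain} provides a decomposition $G=G_1\times G_2$ with $H^*(\mathsf{B}E)\cong k^{G_1}$ and $H^*(\mathsf{B}F)\cong k^{G_2}$. Applying Lemma \ref{koszul} to $G_1$ and $G_2$, we conclude that $A\simeq C^*(G_1)$ and $B\simeq C^*(G_2)$.
\end{proof}

\end{document}
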